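# Optimal Control of Stochastic Quantum Dynamics with Bounded Drives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedback laws for continuously monitored quantum systems can be learned by differentiable programming, but training does not reveal the best attainable fidelity. Here, we determine the smallest long-time infidelity $q_\star$ over all causal controllers with bounded drives. We consider finite-dimensional systems with commuting drives and a controllable linearization at a target eigenstate. Under ideal homodyne monitoring at rate $\kappa$, we prove that $q_\star=C_\star\kappa+o(\kappa)$, where $C_\star$ follows from a Riccati equation and is independent of the drive bound. We then treat the benchmark of Schäfer *et al.*, a decaying qubit with detuning $\Delta$ and drive bound $\Omega_{\max}$. We obtain
$$q_\star=\frac{\kappa}{\Delta}+\Big(\frac{2}{\Omega_{\max}^2}-\frac{3}{2\Delta^2}\Big)\kappa^2+o(\kappa^2),$$
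the order of $q_\star$ for all parameter values, and a closed formula at large detuning. Each result is attained by an explicit controller, which for the qubit needs only the homodyne current. Shifting the local-oscillator phase by $\pi/2$ lowers the optimum to $2\kappa^2/\Omega_{\max}^2+o(\kappa^2)$.

## 1. Introduction

Holding a quantum system in a state from which it would otherwise decay is a basic task of quantum feedback control [2]. The emitted field is measured, and the record determines the drive. Since the drive has a finite amplitude, it cannot cancel the measurement backaction instantly, and some infidelity remains.

Schäfer *et al.* [1] designed such controllers by differentiating through the stochastic dynamics, an approach later developed for other feedback tasks [3]. Their benchmark is the stabilization of the excited state of a qubit with $\Delta=20\kappa$ and $\Omega_{\max}=10\kappa$. A neural network reached a mean fidelity of about $0.90$ when given the state. Given only the homodyne current, it reached $0.86$ in the last third of the control interval. The fidelity was seen to approach one as $\kappa/\Delta\to0$, but the optimum and its rate of convergence were left open.

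Two kinds of performance bounds are now available. Holtorf *et al.* [4] used sum-of-squares programs to certify controllers for this qubit numerically, one parameter set at a time. O'Connor, Ma and Genoni [6], improving on Kobayashi and Yamamoto [5], derived an analytic bound, which for the qubit reads
$$q_\star\ge\frac{\kappa^2}{\kappa^2+\Omega_{\max}^2}.\tag{1}$$
This bound does not involve the detuning or the measured quadrature, and no matching homodyne controller is known.

Analytic feedback laws exist in other settings. A drive proportional to the unbounded instantaneous current can stabilize a qubit perfectly [7], and linear systems admit optimal Gaussian controllers [8]. Expansions about the target have led to protocols that are conjectured to be optimal [9]. Huang, Zhao and Li [10] solved an ensemble-preparation problem in which every Hamiltonian of bounded norm is available. In Ref. [1], by contrast, the drive has one fixed direction and the noise acts along another.

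In this work, we prove matching lower and upper bounds for this situation, for the full nonlinear dynamics and all causal controllers. They show that Eq. (1) underestimates the optimal infidelity of the benchmark by a factor that diverges as $\kappa\to0$.

Section 2 introduces the model. Section 3 gives the optimal infidelities and controllers and compares them with earlier results. Section 4 treats control from the homodyne current alone, and Section 5 discusses the limitations. The main proofs are in the appendices.

## 2. Theoretical background

### 2.1. A monitored system with bounded drives

We consider a finite-dimensional system whose conditional state obeys
$$d\rho=-i\Big[H_0+\sum_k\Omega_k(t)H_k,\rho\Big]dt+\kappa\sum_j\mathcal D[L_j]\rho\,dt+\sqrt\kappa\sum_j\mathcal H[L_j]\rho\,dW_j .\tag{2}$$
Here, $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\mathcal H[L]\rho=L\rho+\rho L^\dagger-\mathrm{tr}[(L+L^\dagger)\rho]\rho$. The $W_j$ are independent Wiener processes, and all channels are detected with unit efficiency.

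A *controller* is any causal function of the measurement record with $|\Omega_k|\le\Omega_{\max}$. Until Section 4, the initial state is arbitrary but pure and known. The conditional state then stays pure and can be computed from the record.

The target $|0\rangle$ is an eigenstate of $H_0$, whose energy we set to zero. With $\Pi=1-|0\rangle\langle0|$, we define
$$f=\langle0|\rho|0\rangle,\qquad q=1-f,\qquad \xi=\Pi\rho|0\rangle .$$
For pure states, $|\xi|^2=fq$.

### 2.2. A qubit under homodyne detection

The qubit of Ref. [1] has $H=\frac\Delta2\sigma_z+\frac\Omega2\sigma_x$ and the target $|e\rangle$. We include a local-oscillator phase by setting $L=e^{i\vartheta}\sigma_-$, so that Ref. [1] corresponds to $\vartheta=0$. Write $\xi=u+iv$, where $u=\langle\sigma_x\rangle/2$ and $v=\langle\sigma_y\rangle/2$, and let $m=u\cos\vartheta+v\sin\vartheta$. Then
$$\begin{aligned}
du&=\big(-\Delta v-\tfrac\kappa2u\big)dt+\sqrt\kappa\,(f\cos\vartheta-2mu)\,dW,\\
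dv&=\big(\Delta u-\tfrac\kappa2v-\tfrac\Omega2(1-2q)\big)dt+\sqrt\kappa\,(f\sin\vartheta-2mv)\,dW,\\
df&=(\Omega v-\kappa f)\,dt-2\sqrt\kappa\,mf\,dW .
\end{aligned}\tag{3}$$
We take $\Delta>0$. The substitution $u\to-u$, $\vartheta\to\pi-\vartheta$ covers negative detuning.

### 2.3. Loss function and long-time averages

We minimize the long-time version of the infidelity loss of Ref. [1],
$$q_\star=\inf_{\text{controllers}}\ \limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\,q(t)\,dt .$$
The time-averaged laws of the state and drive live on a compact set. From now on, $\langle\cdot\rangle$ denotes an average over any of their weak limit points as $T\to\infty$. If $\mathcal L$ is the generator of Eq. (2), Itô's formula gives
$$\langle\mathcal LV\rangle=0\qquad\text{for every }V\in C^2 .\tag{4}$$
This holds for controllers with arbitrary memory. All our lower bounds hold for every limit point.

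## 3. Optimal control based on full knowledge of the state

### 3.1. Weak monitoring of a finite-dimensional system

Regard the range of $\Pi$ as a real vector space with scalar product $a\cdot b=\mathrm{Re}\langle a|b\rangle$. Near the target, the free motion, the drives and the noise are described by
$$A=-i\Pi H_0\Pi,\qquad b_k=-i\Pi H_k|0\rangle,\qquad g_j=\Pi L_j|0\rangle .$$
We make two assumptions:

1. The drive operators $H_k$, $k\ge1$, commute with each other, and the $b_k$ are linearly independent.
2. The vectors $A^nb_k$, $n\ge0$, span the whole real space.

For a single drive, this means that $H_1$ couples the target to every other eigenstate and that the transition frequencies from the target are nonzero and have distinct moduli.

Let $B\Omega=\sum_k\Omega_kb_k$. We split $\xi=\xi_\parallel+\xi_\perp$ into its parts along and orthogonal to the range of $B$, and we split $A$ into the corresponding blocks. By assumption 2, the pair $(A_{\perp\perp},A_{\perp\parallel})$ is controllable. Hence the Riccati equation
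$$A_{\perp\perp}^{T}P+PA_{\perp\perp}-PA_{\perp\parallel}A_{\perp\parallel}^{T}P+1=0\tag{5}$$
has a unique positive definite solution [11]. Define
$$C_\star=\sum_jg_{j\perp}\cdot Pg_{j\perp},\qquad s=\xi_\parallel+A_{\perp\parallel}^TP\xi_\perp .$$
Near the target, our controller pushes $s$ towards zero:
$$\Omega=-c\,\frac{B^{-1}s}{\max(|s|,\varepsilon)},\qquad c=\frac{\Omega_{\max}}{\|B^{-1}\|},\qquad \varepsilon=\frac{\kappa^2}{\Omega_{\max}^2}.\tag{6}$$
Here, $B$ is inverted on its range. Far from the target, we use a finite list of open-loop pulses. Appendix A constructs this list and three neighborhoods $\mathcal U_1\subset\mathcal U_2\subset\mathcal U_3$ of the target, all independent of $\kappa$.

> **Algorithm 1: Hold and rescue.** Repeat:
> - If the state is in $\mathcal U_2$, apply Eq. (6) until it leaves $\mathcal U_3$ (*hold*).
> - Otherwise, apply the first listed pulse that would steer the present state into $\mathcal U_1$ if $\kappa$ were zero (*rescue*).

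**Theorem 1.** *Under assumptions 1 and 2, for any fixed $\Omega_{\max}>0$,*
$$q_\star=C_\star\kappa+o(\kappa)\qquad(\kappa\to0).$$
*If $C_\star=0$ but some $g_j\neq0$, then $q_\star=\Theta(\kappa^2)$. Algorithm 1 attains both statements.*

The constant $C_\star$ vanishes exactly when every noise vector lies in the range of the drives. Otherwise, no finite drive amplitude can reduce the leading term.

Equation (5) is known from cheap linear control [11] and the design of sliding surfaces [12]. Switching between a local law and a global pulse was used in Ref. [13]. The content of Theorem 1 is that Eq. (5) gives the optimum of the nonlinear quantum problem.

### 3.2. Continuously updated drive for the qubit

For the qubit, $P=1/\Delta$ and $C_\star=\cos^2\vartheta/\Delta$. We can identify $s$ with the real number $v-u$. Apart from the smoothing on the scale $\varepsilon$, Eq. (6) becomes
$$\Omega=\Omega_{\max}\,\mathrm{sgn}(v-u).\tag{7}$$
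This is the hand-crafted rule of Ref. [1] with its switching plane turned by $45^\circ$.

The role of this plane follows from an exact identity. Equation (4) with $V=u^2$ gives
$$2\Delta\langle uv\rangle=\kappa\langle Z\rangle,\qquad Z=(f\cos\vartheta-2mu)^2-u^2 .\tag{8}$$
Since $q=q^2+u^2+v^2=q^2+s^2+2uv$, every controller satisfies
$$\langle q\rangle=\frac\kappa\Delta\langle Z\rangle+\langle s^2\rangle+\langle q^2\rangle .\tag{9}$$
Near the target, $Z$ is close to $\cos^2\vartheta$, so the main freedom of the controller is to reduce $\langle s^2\rangle$. In Appendix B, we evaluate all three terms.

**Theorem 2.** *For fixed $\Delta$, $\Omega_{\max}$ and $\vartheta$, as $\kappa\to0$,*
$$q_\star=\frac{\kappa\cos^2\vartheta}{\Delta}+\left[\frac{2(1-\sin2\vartheta)^2}{\Omega_{\max}^2}-\frac{\cos^2\vartheta\,\big(\cos^2\vartheta+\sin2\vartheta+\frac12\big)}{\Delta^2}\right]\kappa^2+o(\kappa^2).$$
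*Algorithm 1 attains this expansion.*

Setting $\vartheta=0$ and $\vartheta=\pi/2$ gives the two expansions in the abstract.

### 3.3. Piecewise-constant drives

The next result needs no limit.

**Theorem 3.** *Let $\vartheta=0$ and $\lambda=\frac52\kappa+\big(\Delta^2+\frac{25}4\kappa^2\big)^{1/2}$. Every controller, whatever its drive bound, satisfies*
$$\langle q\rangle\ge\frac{\kappa}{\kappa+\lambda}.\tag{10}$$
*Moreover, there is an absolute constant $C$ such that, for all $\kappa,\Delta,\Omega_{\max}>0$,*
$$\frac19\min\Big\{1,\frac\kappa\Delta+\frac{\kappa^2}{\Omega_{\max}^2}\Big\}\le q_\star\le C\min\Big\{1,\frac\kappa\Delta+\frac{\kappa^2}{\Omega_{\max}^2}\Big\}.\tag{11}$$

The upper bound is attained by a piecewise-constant drive that consults the state once per cycle (Appendix C). Equation (11) shows that the limiting resource changes from the detuning to the drive at $\kappa\Delta\sim\Omega_{\max}^2$. At large detuning, the problem can be solved for every value of $\Omega_{\max}/\kappa$.

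**Theorem 4.** *Fix $\kappa$, $\Omega_{\max}$ and $\vartheta$. Let $\zeta=4\Omega_{\max}/(\pi\kappa)$ and*
$$p(r)=r(1+r^2)^2\exp\big[r^2-\zeta(r+r^3/3)\big].$$
*Then*
$$\lim_{\Delta\to\infty}q_\star=q_\infty:=\frac{\int_0^\infty\frac{r^2}{1+r^2}\,p(r)\,dr}{\int_0^\infty p(r)\,dr}.\tag{12}$$

The limit is attained by a resonant square wave whose phase is updated once per period (Appendix D). For $\Omega_{\max}\gg\kappa$, rescaling $r$ by $\zeta$ gives $q_\infty\sim6/\zeta^2=3\pi^2\kappa^2/(8\Omega_{\max}^2)$.

### 3.4. Comparison with earlier results

The table compares the leading behavior of the optimum with Eq. (1).

| Regime | Bound (1) | Optimal infidelity |
|---|---|---|
| $\kappa\to0$, $\vartheta=0$ | $\kappa^2/\Omega_{\max}^2$ | $\kappa/\Delta$ |
| $\kappa\to0$, $\vartheta=\pi/2$ | $\kappa^2/\Omega_{\max}^2$ | $2\kappa^2/\Omega_{\max}^2$ |
| $\Delta\to\infty$, then $\kappa\to0$ | $\kappa^2/\Omega_{\max}^2$ | $3\pi^2\kappa^2/(8\Omega_{\max}^2)$ |

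The first row gives the optimal rate for the weak-decay limit explored in Ref. [1]. By the second row, changing the local-oscillator phase outperforms every controller for the original setup by a factor that diverges as $\kappa\to0$. This choice is asymptotically within a factor of two of Eq. (1), which holds for every way of monitoring the emission.

At $\Delta=20\kappa$, $\Omega_{\max}=10\kappa$ and $\vartheta=0$, Eq. (10) limits the long-time fidelity to $0.958$, whereas Eq. (1) gives $0.990$. On the interval $T=3/\kappa$ of Ref. [1], the limit is $0.962$ (Appendix C). The truncated expansion of Theorem 2 suggests a long-time optimum near $0.93$. This last number is only an estimate, since the remainder is not quantified.

## 4. Optimal control based on the homodyne current

The controllers above use a filter, such as that of Ref. [1], started from a known state. For the qubit, this knowledge is unnecessary.

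**Proposition 5.** *Theorems 2–4 remain true if the controller receives only the homodyne current and the initial state is unknown and possibly mixed.*

*Proof.* The lower bounds hold for each pure component of the initial state. For the upper bounds, take a controller designed for the initial state $|g\rangle$ and run it in blocks. In block $n$, switch off the drive for a time $n/\kappa$. Then discard the past record and run the controller for a time $n^2/\kappa$, with its filter started from $|g\rangle$.

After a waiting time $t$, the trace distance of the mean state from $|g\rangle$ is $(f^2+|\xi|^2)^{1/2}\le e^{-\kappa t/2}$. The subsequent measurement and feedback form a quantum channel. The mean fidelity in block $n$ therefore differs from that of an exact start in $|g\rangle$ by at most $e^{-n/2}$. The waiting periods and the last, incomplete block occupy a vanishing fraction of the time. ∎

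Thus, the two feedback schemes of Ref. [1] obey the same long-time limits.

## 5. Discussion

We have determined the optimal long-time infidelity of a class of weakly monitored systems with bounded drives. For the qubit of Ref. [1], we also obtained the second-order term, the order of the optimum for all parameters, and the exact limit at large detuning.

The results have several limitations. They assume unit detection efficiency and no feedback delay. The remainders in Theorems 1, 2 and 4 are not explicit, and the constant $C$ in Theorem 3 is large. In particular, we do not claim that our controllers beat the trained network at the single point $\Delta=20\kappa$, $\Omega_{\max}=10\kappa$, where a numerical certificate [4] may also be tighter than Eq. (10).

Natural next steps are noncommuting drives and the exact constant in the crossover $\kappa\Delta\sim\Omega_{\max}^2$. In that regime, Eq. (6) could serve as a starting point for differentiable programming.

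## Appendix A. Proof of Theorem 1

In Appendices A and B, $\kappa$ is small. Constants may depend on the system and on $\Omega_{\max}$, but not on $\kappa$, the state or the controller. A smooth function that vanishes to order $n$ at the target is $O(q^{n/2})$ on the whole compact space of pure states.

### A.1. Expansion about the target

Write $\mathcal L=\mathcal L_H+\kappa\mathcal L_D$ with $\mathcal L_H=X_0+\sum_k\Omega_kX_k$, where $X_k$ is the vector field generated by $H_k$. Since $\rho|0\rangle=f|0\rangle+\xi$ and $\Pi\rho\Pi=O(q)$,
$$X_0\xi=A\xi,\qquad X_k\xi=b_k+N_k\xi+O(q),\qquad N_k=-i\big(\Pi H_k\Pi-\langle0|H_k|0\rangle\big).$$
The $j$th noise coefficient of $\xi$ is $\sqrt\kappa\,[g_j+O(\sqrt q)]$.

At full drive, $\Omega_kN_k\xi$ is of the same order as $A\xi$, so we remove it by a change of coordinates. A direct calculation gives $N_kb_l-N_lb_k=-\Pi[H_k,H_l]|0\rangle=0$. Write $\xi_\parallel=\sum_ka_kb_k$ and set
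$$\eta=\Big[\xi-\sum_ka_kN_k\big(\xi_\perp+\tfrac12\xi_\parallel\big)\Big]_\perp .$$
For $l\ge1$, applying $X_l$ to the sum yields
$$N_l\big(\xi_\perp+\tfrac12\xi_\parallel\big)+\tfrac12\sum_ka_kN_kb_l+O(q)=N_l\xi+O(q).$$
Hence $\mathcal L_H\eta=(A\xi)_\perp+O(q)$ for every admissible drive.

Equation (5) implies $2\xi_\perp\cdot P(A\xi)_\perp=|s|^2-|\xi|^2$. For $Q_0=\eta\cdot P\eta$, we therefore have
$$\mathcal L_HQ_0=|s|^2-q+O(q^{3/2}),\qquad |\mathcal L_HQ_0|\le C\sqrt{Q_0},\qquad\mathcal L_DQ_0=C_\star+O(\sqrt q).\tag{A1}$$

### A.2. Lower bounds

Fix $\delta>0$ and let $V=Q_0/(1+MQ_0)$, so that $\mathcal L_HV=\mathcal L_HQ_0/(1+MQ_0)^2$.

Where $\sqrt q\le\delta$, Eq. (A1) gives $\mathcal L_HV\ge-(1+C\delta)q$. Elsewhere, $|\mathcal L_HV|\le C/\sqrt M\le\delta^2\le q$ once $M$ is large. Furthermore, $\mathcal L_DV\ge C_\star-C_M\sqrt q$. By Eq. (4),
$$(1+C\delta)\langle q\rangle\ge\kappa\big(C_\star-C_M\langle q\rangle^{1/2}\big).$$
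Only averages with $\langle q\rangle\le C_\star\kappa$ need to be considered. Letting $\kappa\to0$ and then $\delta\to0$ proves $\liminf q_\star/\kappa\ge C_\star$.

Next, $\mathcal Lf=-\kappa\sum_j|g_j|^2+O(\sqrt q)$. As in Refs. [5, 6], Eq. (4) then gives $\langle q\rangle\ge\mathrm{const}\cdot\kappa^2$ if some $g_j\ne0$.

### A.3. Rescue pulses

We show that, at $\kappa=0$, admissible piecewise-constant pulses bring every state arbitrarily close to the target. The argument follows the invariance method of Ref. [14].

Let $\mathcal K$ be the closure of the reachable set, and let $\phi$ maximize $f$ on $\mathcal K$. Free evolution preserves both $\mathcal K$ and $f$. Since drives of either sign are allowed, $X_kf=-2b_k\cdot\xi$ must vanish along the free orbit of $\phi$. Thus $b_k\cdot e^{At}\xi=0$ for all $k$ and $t\ge0$. As $A$ is skew-symmetric, assumption 2 forces $\xi=0$, so the maximum is $0$ or $1$.

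If it were $0$, the amplitude on $|0\rangle$ would vanish throughout $\mathcal K$. Its derivative under each drive would then give $\langle b_k|e^{At}\phi\rangle=0$ for all $t\ge0$, and hence $\phi=0$. The maximum is therefore $1$.

By continuity and compactness, for any open neighborhood $\mathcal U_1$ of the target, finitely many pulses suffice to steer all states into $\mathcal U_1$. We choose their durations to be positive and denote the largest by $T_0$.

### A.4. Performance of Algorithm 1

The drift of $s$ is $B\Omega+O(\sqrt q)+O(\kappa)$. The law (6) is Lipschitz, so the closed loop is well defined, and it satisfies $s\cdot B\Omega\le-c(|s|-\varepsilon)$.

The function $Q=Q_0+|s|^2$ is comparable to $q$ near the target. Together with Eq. (A1), this gives constants $q_1,c_1>0$ such that, under Eq. (6) and for $q\le q_1$,
$$\mathcal LQ\le-c_1Q+C\kappa,\qquad \mathcal L|s|^3\le-c|s|^2+C\kappa|s| .\tag{A2}$$
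Choose $\beta>0$ smaller than the minimum of $Q$ on $\{q=q_1\}$. Let $\mathcal U_1,\mathcal U_2,\mathcal U_3$ be the parts of $\{q<q_1\}$ on which $Q<\beta/4$, $Q<\beta/2$ and $Q<\beta$, respectively.

The quadratic variation of $Q$ grows at a rate of at most $C\kappa Q$. While the controller holds, we thus have
$$\mathcal LQ^3\le-3c_1Q^3+C\kappa Q^2\le-c_1Q^3+C'\kappa^3 .$$
Every completed holding period raises $Q^3$ by at least $7\beta^3/8$. If $n_T$ such periods are completed by time $T$, Itô's formula yields
$$c_1\,\mathbb E\!\int_0^T\!1_{\rm hold}\,Q^3dt+\tfrac78\beta^3\,\mathbb E\,n_T\le C'\kappa^3T+\beta^3 .$$

During a rescue pulse, the mean state obeys a Lindblad equation and stays within $O(\kappa)$ of the noiseless pure state. By Markov's inequality, the pulse ends in $\mathcal U_2$ with conditional probability at least $1/2$. Each rescue phase thus lasts at most $2T_0$ on average. Including the mode of the controller among the averaged variables, we conclude that
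$$\langle1_{\rm rescue}\rangle=O(\kappa^3),\qquad\langle q^3\rangle=O(\kappa^3).\tag{A3}$$

Equation (4) for $|s|^3$, together with Eqs. (A2) and (A3), gives $c\langle|s|^2\rangle\le C\kappa\langle|s|\rangle+O(\kappa^3)$. Hence $\langle|s|^2\rangle=O(\kappa^2)$. In addition, $\langle q^{3/2}\rangle\le\langle q\rangle^{1/2}\langle q^2\rangle^{1/2}=O(\kappa\langle q\rangle^{1/2})$. Applying Eq. (4) to $Q_0$ now gives
$$\langle q\rangle=C_\star\kappa+O(\kappa^2)+O\big(\kappa\langle q\rangle^{1/2}\big).$$
This is $C_\star\kappa+O(\kappa^{3/2})$ in general, and $O(\kappa^2)$ if $C_\star=0$. ∎

## Appendix B. Proof of Theorem 2

Let $\mu=\cos^2\vartheta$, $\sigma^2=1-\sin2\vartheta$ and $c=\Omega_{\max}/2$. It suffices to consider families of averages with
$$\langle q\rangle\le\mu\kappa/\Delta+O(\kappa^2).\tag{B1}$$
Any sequence violating the claimed lower bound satisfies Eq. (B1). So does Algorithm 1, by Eq. (9) and Appendix A.4.

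### B.1. The slow coordinate

We have $Z=\mu(1-2q)-4mu\cos\vartheta-u^2+O(q^2)$, so $\langle Z\rangle=\mu+O(\kappa)$. Equations (9) and (B1) imply
$$\langle s^2\rangle+\langle q^2\rangle=O(\kappa^2),\qquad\langle q\rangle=\mu\kappa/\Delta+O(\kappa^2).$$
From $q=2u^2+2us+s^2+q^2$, we obtain $\langle|q-2u^2|\rangle=o(\kappa)$. Inserting $m=(\cos\vartheta+\sin\vartheta)u+s\sin\vartheta$ then gives
$$\langle Z\rangle=\mu-\frac{\mu\kappa}{\Delta}\Big(4\mu+\sin2\vartheta+\frac12\Big)+o(\kappa).$$

The variable $y=u/\sqrt\kappa$ has a bounded second moment. For smooth, compactly supported $h$, Eqs. (3) and (4) give
$$\Big\langle-\Delta y\,h'(y)+\frac\mu2h''(y)\Big\rangle\to0 .$$
This is the stationary Ornstein–Uhlenbeck equation, so $y$ converges in law to a centered Gaussian of variance $\mu/(2\Delta)$, degenerate if $\mu=0$. Since $q/\kappa-2y^2\to0$ in probability, Fatou's lemma yields $\langle q^2\rangle\ge3\mu^2\kappa^2/\Delta^2+o(\kappa^2)$. Therefore,
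$$\langle q\rangle\ge\frac{\mu\kappa}\Delta-\mu\Big(\mu+\sin2\vartheta+\frac12\Big)\frac{\kappa^2}{\Delta^2}+\langle s^2\rangle+o(\kappa^2).\tag{B2}$$
For Algorithm 1, Eq. (A3) makes $q^2/\kappa^2$ uniformly integrable, so equality holds in Eq. (B2).

### B.2. The fast coordinate

By Eq. (3), $s=v-u$ has drift $-\Omega/2+O(\sqrt q)$ and variance rate $\kappa[\sigma^2+O(q)]$. This is a perturbed scalar bang-bang problem of the type studied by Beneš [15]. We show that the optimal $\langle s^2\rangle/\kappa^2$ tends to $\gamma_0=\sigma^4/(2c^2)$.

*Lower bound.* There is nothing to prove if $\sigma=0$. Otherwise, fix $0<\gamma<\gamma_0$. For $z\ge0$, the function
$$G(z)=\frac{z^2}c+\frac{\sigma^2z}{c^2}-\frac{\gamma_0-\gamma}{c}\big(e^{2cz/\sigma^2}-1\big)$$
solves $\frac12\sigma^2G'-cG+z^2=\gamma$ with $G(0)=0$. It increases up to a first stationary point. Keep $G$ constant beyond that point and extend it as an odd function. Then $G$ is $C^1$, both $G$ and $G'$ are bounded, and $\frac12\sigma^2G'-c|G|+z^2\ge\gamma$ everywhere.

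For $V=\kappa^3\int_0^{s/\kappa}G(z)\,dz$ and every admissible drive, it follows that
$$\mathcal LV\ge\gamma\kappa^2-s^2-C_\gamma\kappa^2\sqrt q .$$
Equation (4) gives $\liminf\langle s^2\rangle/\kappa^2\ge\gamma$, and we let $\gamma\to\gamma_0$.

*Upper bound.* The function $V=|s|^3/(3c)+\kappa\sigma^2s^2/(2c^2)$ satisfies
$$-c|V'|+\tfrac12\kappa\sigma^2V''=\gamma_0\kappa^2-s^2 .$$
Under Eq. (6), $\Omega V'/2=c|V'|$ except in the layer $|s|<\varepsilon$, where $V'=O(\kappa^3)$. While the controller holds,
$$\mathcal LV\le\gamma_0\kappa^2-s^2+C\sqrt q\,(s^2+\kappa^2)+O(\kappa^3).$$
Since $s^2\le2q$, we have $\sqrt q\,s^2\le\delta s^2+2q^3/\delta^3$ for every $\delta>0$. Equation (A3) thus implies $\langle\sqrt q\,s^2\rangle=o(\kappa^2)$, and Eq. (4) gives $\langle s^2\rangle\le\gamma_0\kappa^2+o(\kappa^2)$.

Inserting $\gamma_0=2\sigma^4/\Omega_{\max}^2$ into Eq. (B2) completes the proof. ∎

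## Appendix C. Proof of Theorem 3

### C.1. Lower bounds

For $\vartheta=0$, we have $Z\ge f^2-5u^2$. The quadratic form $5\kappa u^2+2\Delta uv$ has largest eigenvalue $\lambda$, so Eq. (8) gives $\kappa\langle f^2\rangle\le\lambda\langle fq\rangle$. With $F=\langle f\rangle$, Jensen's inequality yields $\kappa F^2\le\lambda F(1-F)$, which proves Eq. (10).

On a finite interval, the boundary term of $u^2\le1/4$ adds $1/(4T)$ to the right-hand side. This gives the value $0.962$ in Section 3.4.

Since $\lambda\le\Delta+5\kappa$, Eq. (10) implies $\min\{1,\kappa/\Delta\}\le7q_\star$. Equation (4) for $f$ gives $\kappa F=\langle\Omega v\rangle\le\Omega_{\max}\sqrt{F(1-F)}$, which is Eq. (1). Hence $\min\{1,\kappa^2/\Omega_{\max}^2\}\le2q_\star$. Adding the two estimates proves the left inequality in Eq. (11).

### C.2. The pulse sequence

Let $\theta$ be the polar angle on the Bloch sphere, so that $q=\sin^2(\theta/2)$. Set
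$$\alpha=\arctan\frac{\Omega_{\max}}\Delta,\qquad n=\Big\lceil\frac{50\pi\kappa}{\Delta\alpha^2}\Big\rceil,\qquad\tau=\frac{(n+1)\pi}\Delta,\qquad\ell=5\sqrt{\kappa\tau}.$$
Then $n\alpha\ge\ell$. At the start of each cycle of length $\tau$, we read the state and plan a pulse for the noiseless system, using half turns as in Ref. [16].

First, wait at most $\pi/\Delta$ until the Bloch vector lies in the $xz$-plane. A constant drive can then perform, in time at most $\pi/\Delta$, a half turn about an axis tilted towards the state by $\alpha'=\min\{\alpha,\theta/2\}$. This changes $\theta$ to $\theta-2\alpha'$ and returns the state to the $xz$-plane. By the triangle inequality, the polar angle never exceeds its starting value. After $n$ such turns, the angle is at most $(\theta-2\ell)_+$. The drive is off for the rest of the cycle.

Let $\phi_t$ be the planned trajectory and $D_t=1-\langle\phi_t|\rho_t|\phi_t\rangle$. The Hamiltonian terms cancel in $dD_t$. Since $\|L\|=1$, its drift is at most $\kappa$. For $\rho=|\psi\rangle\langle\psi|$, its noise coefficient is
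$$-2\sqrt\kappa\,\mathrm{Re}\big[\langle\phi|(L-\langle\psi|L|\psi\rangle)|\psi\rangle\langle\psi|\phi\rangle\big].$$
The modulus is at most $2\sqrt{\kappa D}$, because $(L-\langle\psi|L|\psi\rangle)|\psi\rangle$ is orthogonal to $|\psi\rangle$ and has norm at most one. Hence $\mathbb ED_t\le\kappa t$ and $\mathbb ED_t^2\le3\kappa^2t^2$.

The angle between the actual and planned Bloch vectors is at most $\pi\sqrt{D_t}$. Its conditional $L^4$ norm is therefore at most $\ell$ throughout the cycle.

For the angles $\theta_i$ at the starts of the cycles, Minkowski's inequality gives
$$\mathbb E[\theta_{i+1}^3\mid\text{past}]\le\max\{\theta_i-\ell,\ell\}^3\le\theta_i^3-\ell\theta_i^2+2\ell^3 .$$
Summing over $i$ bounds the long-time average of $\mathbb E\theta_i^2$ by $2\ell^2$. Within a cycle, $\mathbb E\theta^2\le2\,\mathbb E\theta_i^2+2\ell^2$. Thus $\langle q\rangle\le\frac32\ell^2\le38\kappa\tau$.

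Finally, $\Delta\alpha\ge\frac\pi4\min\{\Delta,\Omega_{\max}\}$ gives
$$\kappa\tau\le\frac{2\pi\kappa}\Delta+\frac{800\,\kappa^2}{\min\{\Delta,\Omega_{\max}\}^2}.$$
For $\kappa\le\Delta$, this proves the right inequality in Eq. (11). For $\kappa>\Delta$, that inequality is trivial. ∎

## Appendix D. Proof of Theorem 4

### D.1. The averaged generator

Let $w=\xi/f=re^{i\varphi}$, so that $q=r^2/(1+r^2)$. Equation (3) becomes
$$dw=\Big[\big(i\Delta+\tfrac\kappa2\big)w-\tfrac{i\Omega}2(1-w^2)\Big]dt+e^{i\vartheta}\big(2\kappa m\,dt+\sqrt\kappa\,dW\big).$$
For a function $V(r)$ with derivative $G$, and with $\varphi'=\varphi-\vartheta$,
$$\mathcal LV=\frac\kappa2\Big[G'\cos^2\varphi'+\frac Gr\sin^2\varphi'\Big]+G\Big[\frac{\kappa r}2+\frac{2\kappa r\cos^2\varphi'}{1+r^2}-\frac\Omega2(1+r^2)\sin\varphi\Big].$$
If $G\ge0$, this is minimized by $\Omega=\Omega_{\max}\,\mathrm{sgn}\sin\varphi$. Inserting this drive and averaging over $\varphi$ defines
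$$\bar{\mathcal L}V=\frac{\kappa}{4p}(pG)'.$$

The equation $\bar{\mathcal L}V+q=q_\infty$ is solved by
$$G_1(r)=\frac4{\kappa p(r)}\int_0^r(q_\infty-q)\,p\,dr'=\frac4{\kappa p(r)}\int_r^\infty(q-q_\infty)\,p\,dr' .$$
Since $q$ increases with $r$, we have $G_1\ge0$. Since $p'/p\to-\infty$, we have $G_1\to0$ at infinity. Also, $G_1/r$ is analytic at zero, so $V$ is $C^2$ at the north pole.

Fix $\delta>0$. Let $\chi(r)$ be a fixed smooth step, translated so that it falls from $1$ to $0$ on $[R,R+1]$.

### D.2. Lower bound

Take $G=\chi G_1$. Then $V$ is $C^2$ on the sphere and, for large $R$,
$$\bar{\mathcal L}V+q=\chi q_\infty+(1-\chi)q+\tfrac\kappa4\chi'G_1\ge q_\infty-\delta .$$
Equation (4) gives $\langle q\rangle\ge\langle q+\min_\Omega\mathcal LV\rangle$. The function on the right is continuous and independent of $\Delta$.

For smooth $h$, Eq. (4) also gives $\langle\partial_\varphi h\rangle=O(1/\Delta)$. Every weak limit of the state distributions as $\Delta\to\infty$ is therefore invariant under rotations about the $z$-axis. Hence $\liminf q_\star\ge q_\infty-\delta$.

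### D.3. Upper bound

Let $G_2=2\pi/[\Omega_{\max}(1+r^2)]$, which gives $\bar{\mathcal L}V=-2+O(1/r)$. Take $G=\chi G_1+(1-\chi)G_2$. For large $R$, we obtain $\bar{\mathcal L}V+q\le q_\infty+\delta$.

At the start of each period $\tau=2\pi/\Delta$, read the azimuth $\varphi_0$, choosing it arbitrarily at the poles. During that period, apply $\Omega(t)=\Omega_{\max}\,\mathrm{sgn}\sin(\varphi_0+\Delta t)$.

Near the south pole, $V=\mathrm{const}-(\pi/\Omega_{\max})\arcsin(2|\xi|)$ is not smooth. We replace it by
$$U=V+\frac{\pi\chi_1}{\Omega_{\max}}\Big[\arcsin(2|\xi|)-\arcsin\big(2\,\mathrm{Re}\,e^{-i\varphi_0}\xi\big)\Big].$$
Here, $\chi_1\ge0$ is a smooth axially symmetric cutoff, supported in a small southern cap and equal to one near the pole. The function $U$ is $C^2$ and satisfies $U\ge V$.

On the meridian $\varphi_0$, the bracket and its gradient vanish, while its Hessian is $O(1/|\xi|)$. The noise coefficient of $\xi$ in the cap is $O(|\xi|^2)$. If the cap is small enough, replacing $V$ by $U$ thus changes the generator on this meridian by at most $\delta$. The resulting bound extends to the pole by continuity.

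In the frame rotating at frequency $\Delta$, the coefficients of the dynamics are bounded uniformly in $\Delta$, and the state moves by $O(\sqrt\tau)$ in mean during one period. Itô's formula for $U$ in this frame, together with $U\ge V$ and $U(\rho_0)=V(\rho_0)$, gives
$$\mathbb EV(\rho_\tau)-V(\rho_0)+\mathbb E\int_0^\tau q\,dt\le\tau\big[q_\infty+2\delta+o(1)\big]\qquad(\Delta\to\infty).$$
The error is uniform in the starting state, because the functions $U$ for different $\varphi_0$ are rotations of one another. Since $V$ is bounded, summing over periods proves $\limsup q_\star\le q_\infty+2\delta$. Letting $\delta\to0$ completes the proof. ∎
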